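\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\CEI}{\mathcal{CEI}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[On Kwela's counterexample]{A short proof of Kwela's theorem on a conjecture of Debs and Saint Raymond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Kwela disproved a conjecture of G.~Debs and J.~Saint Raymond by finding a $\bS^0_6$ ideal which has Borel separation rank $>2$ and contains no isomorphic copy of $\Fin^3$. We give a short proof of this theorem. Its main part, the bound on the rank, follows from a single explicit continuous map. By a separate short argument we also obtain Borel ideals of arbitrarily large rank containing no copy of $\Fin^3$.
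\end{abstract}

\maketitle

\section{Introduction}

By an \emph{ideal} on a countably infinite set $X$ we mean a family $\I\subseteq\cP(X)$ which is closed under subsets and finite unions, contains every finite set and does not contain $X$. Its \emph{dual filter} is $\I^\star=\{X\setminus A: A\in\I\}$. Topological notions refer to the usual identification of $\cP(X)$ with the Cantor space $2^X$.

A family $\cS\subseteq\cP(X)$ \emph{separates} $\I$ from $\I^\star$ if it includes $\I$ and is disjoint from $\I^\star$. G.~Debs and J.~Saint Raymond \cite{Debs} assigned to each analytic ideal its \emph{(Borel separation) rank}:
$$\rk(\I)=\min\left\{\alpha<\omega_1:\ \text{some }\cS\in\bS^0_{1+\alpha}\text{ separates }\I\text{ from }\I^\star\right\}.$$

To state their conjecture about this rank, let $\I$ and $\J$ be ideals on $X$ and $Y$, respectively.
\begin{itemize}
\item We write $\I\leq_K\J$ (the \emph{Kat\v{e}tov preorder}) if some $h:Y\to X$ satisfies $h^{-1}[A]\in\J$ for all $A\in\I$.
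\item If $h$ can be chosen bijective, then $\J$ \emph{contains an isomorphic copy of} $\I$, in symbols $\I\sqsubseteq\J$.
\item The \emph{Fubini product} $\I\otimes\J$ consists of those $A\subseteq X\times Y$ for which $\{x:\{y:(x,y)\in A\}\notin\J\}\in\I$. Here $\{\emptyset\}$ is also allowed as a factor.
\end{itemize}
Let $\Fin^1=\Fin$ be the ideal of finite subsets of $\omega$, and let $\Fin^{n+1}=\Fin\otimes\Fin^n$. Building on work of M.~Kat\v{e}tov \cite{Katetov}, Debs and Saint Raymond \cite[Section 6]{Debs} extended the sequence $\Fin_n=\Fin^n$ to a sequence of Borel ideals $\Fin_\alpha$, $0<\alpha<\omega_1$, with $\rk(\Fin_\alpha)=\alpha$.

\begin{conjecture}[{\cite[Conjecture 7.8]{Debs}}]
\label{conj}
For analytic ideals $\I$, the conditions $\rk(\I)\geq\alpha$ and $\Fin_\alpha\sqsubseteq\I$ are equivalent.
\end{conjecture}

This holds for $\alpha\leq 2$ (see \cite[Theorem 7.5]{Debs} and \cite[Theorem 4]{Reclaw}). A.~Kwela refuted it first for $\alpha=\omega$ in \cite{IndLim} (another proof is given in \cite{Pelayo}), and then for $\alpha=3$ in \cite{Kwela}, where he constructed a $\bS^0_6$ ideal $\CEI$ with $\rk(\CEI)>2$ and $\Fin^3\not\sqsubseteq\CEI$. Section \ref{sec:main} contains a new proof of the latter theorem.

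Most of \cite{Kwela} is occupied by the inequality $\rk(\CEI)>2$. There, given a $\bS^0_3$ superset of $\CEI$, nested recursive constructions produce an element of it lying in $\CEI^\star$. We replace all of this by one formula, which reduces an arbitrary $\bP^0_3$ set to the pair $(\CEI^\star,\CEI)$. The only result we quote for this purpose is the classical fact that $2^\omega$ has a $\bP^0_3$ subset which is not $\bS^0_3$ \cite[Theorem 22.4]{Kechris}.

Several ingredients are not ours. The ideal and the decomposition giving its Borel class are taken from \cite{Kwela}. Our proof of $\Fin^3\not\sqsubseteq\CEI$ is a shortened form of the one given there, and rests on the same two devices: diagonal selection and tallness of $\Fin^2$. Turning iterated limits of continuous functions into limits along Fubini products goes back to Kat\v{e}tov \cite{Katetov}, and the connection between such limits and separation comes from \cite{Debs} and \cite{Reclaw}. The new step is to use the standard approximation of a $\bP^0_3$ set twice, on two overlapping triples of coordinates.

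In Section \ref{sec:higher}, which is not needed for Kwela's theorem, a related idea shows that no lower bound on the rank forces a Borel ideal to contain a copy of $\Fin^3$.

\section{The counterexample}
\label{sec:main}

Quantifiers range over $\omega$, and $\forall^\infty$ stands for ``for all but finitely many''. Thus $A\in\Fin^3$ means $\forall^\infty_a\,\forall^\infty_b\,\forall^\infty_c\ (a,b,c)\notin A$.

\begin{definition}[\cite{Kwela}]
Let $\CEI=(\{\emptyset\}\otimes\Fin^3)\cap(\Fin^3\otimes\{\emptyset\})$. That is, $A\subseteq\omega^4$ belongs to $\CEI$ if both of the following hold:
\begin{align}
&\forall_i\ \forall^\infty_j\ \forall^\infty_k\ \forall^\infty_l\quad (i,j,k,l)\notin A, \label{c1}\\
&\forall^\infty_i\ \forall^\infty_j\ \forall^\infty_k\ \forall_l\quad (i,j,k,l)\notin A. \label{c2}
\end{align}
\end{definition}

\begin{proposition}
\label{class}
$\CEI$ is a $\bS^0_6$ ideal.
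\end{proposition}

\begin{proof}
Each of the two conditions is preserved by subsets and finite unions, holds for finite sets and fails for $\omega^4$, so $\CEI$ is an ideal. For $i\in\omega$ put
\begin{align*}
\mathcal{B}_i&=\{A\subseteq\omega^4:\ \forall^\infty_j\,\forall^\infty_k\,\forall^\infty_l\ (i,j,k,l)\notin A\},\\
\mathcal{C}_i&=\{A\subseteq\omega^4:\ \forall^\infty_j\,\forall^\infty_k\,\forall_l\ (i,j,k,l)\notin A\}.
\end{align*}
Counting quantifiers, $\mathcal{B}_i$ is $\bS^0_6$ and $\mathcal{C}_i$ is $\bS^0_4$. Since $\mathcal{C}_i\subseteq\mathcal{B}_i$, we have
\[
\CEI=\bigcup_{n\in\omega}\Bigl(\bigcap_{i<n}\mathcal{B}_i\cap\bigcap_{i\geq n}\mathcal{C}_i\Bigr)\in\bS^0_6.\qedhere
\]
\end{proof}

\begin{lemma}
\label{nocopy}
$\Fin^3\not\leq_K\CEI$. In particular, $\Fin^3\not\sqsubseteq\CEI$.
\end{lemma}

\begin{proof}
If $\J$ is any ideal on a set $Y$ and $h:Y\to\omega^3$ witnesses $\Fin^3\leq_K\J$, then the map $f:Y\to\omega^2$ formed by the first two coordinates of $h$ satisfies:
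\begin{equation}
\label{star}\tag{$*$}
\text{if $f[W]\in\Fin^2$ or $f$ is one-to-one on $W$, then $W\in\J$.}
\end{equation}
Indeed, in both cases $h[W]\in\Fin^3$. So suppose that $f:\omega^4\to\omega^2$ satisfies \eqref{star} with $\J=\CEI$. Call a pair $(i,j)$ \emph{marked} if there is $v\in\omega^2$ with
$$\{(k,l):\ f(i,j,k,l)=v\}\notin\Fin^2.$$

Assume first that, for some $i$, infinitely many pairs $(i,j)$ are marked, with witnesses $v_j$. Choose an infinite set $J$ of such $j$ on which the first coordinate of $v_j$ is constant or one-to-one. Then $V=\{v_j:j\in J\}\in\Fin^2$, but $W=f^{-1}[V]$ violates \eqref{c1} at $i$. This contradicts \eqref{star}.

Hence, for every $i$, all but finitely many pairs $(i,j)$ are unmarked. List the unmarked pairs as $(i_n,j_n)$, $n\in\omega$, repeating each infinitely often. Choose recursively points $w_n=(i_n,j_n,k_n,l_n)$ such that $k_n\geq n$ and $f(w_n)\neq f(w_m)$ for all $m<n$. This is possible, because each of these finitely many requirements excludes only a set of pairs $(k_n,l_n)$ belonging to $\Fin^2$. Now $f$ is one-to-one on $W=\{w_n:n\in\omega\}$. But for each unmarked $(i,j)$ the set $W$ has points $(i,j,k,l)$ with arbitrarily large $k$, so it violates \eqref{c2}. This again contradicts \eqref{star}.
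\end{proof}

\begin{lemma}
\label{rank}
$\rk(\CEI)>2$.
\end{lemma}

\begin{proof}
Fix a $\bP^0_3$ set $P\subseteq 2^\omega$ which is not $\bS^0_3$. Write $P$ as a decreasing intersection of $F_\sigma$ sets $P_a$, each $P_a$ as an increasing union of closed sets $P_{a,b}$, and each $P_{a,b}$ as a decreasing intersection of clopen sets $P_{a,b,c}$. Then
\begin{align}
x\in P\ &\Longrightarrow\ \forall_a\ \forall^\infty_b\ \forall_c\quad x\in P_{a,b,c},\label{in}\\
x\notin P\ &\Longrightarrow\ \forall^\infty_a\ \forall_b\ \forall^\infty_c\quad x\notin P_{a,b,c}.\label{out}
\end{align}
Define $\Phi:2^\omega\to\cP(\omega^4)$ by
$$\Phi(x)=\{(i,j,k,l):\ x\in P_{i,j,k}\cap P_{j,k,l}\}.$$
This map is continuous, since the sets $P_{a,b,c}$ are clopen.

Let $x\in P$. Applying \eqref{in} to both triples $(i,j,k)$ and $(j,k,l)$, we get
$$\forall_i\ \forall^\infty_j\ \forall^\infty_k\ \forall_l\quad (i,j,k,l)\in\Phi(x).$$
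So the complement of $\Phi(x)$ satisfies \eqref{c1} and \eqref{c2}, that is, $\Phi(x)\in\CEI^\star$.

Let $x\notin P$. Then $\Phi(x)$ satisfies \eqref{c1} by \eqref{out} applied to $(j,k,l)$, and it satisfies \eqref{c2} by \eqref{out} applied to $(i,j,k)$. So $\Phi(x)\in\CEI$.

Consequently, if a $\bS^0_3$ set $\cS$ separated $\CEI$ from $\CEI^\star$, then the set $P=\{x:\omega^4\setminus\Phi(x)\in\cS\}$ would be $\bS^0_3$, contrary to its choice.
\end{proof}

\begin{theorem}[Kwela \cite{Kwela}]
Some $\bS^0_6$ ideal has rank $>2$ and contains no isomorphic copy of $\Fin^3$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{class} with Lemmas \ref{nocopy} and \ref{rank}.
\end{proof}

\section{Counterexamples of higher rank}
\label{sec:higher}

The map $\Phi$ takes the conjunction of two approximations of $P$. If we do not insist on the class $\bS^0_6$, we can take a majority vote of three instead, and this works for every rank. For an ideal $\I$ on $\omega$, read $\forall^\I_x$ as ``for all $x$ outside some member of $\I$''.

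\begin{definition}
Let $\M(\I)$ consist of the sets $A\subseteq\omega^3$ satisfying all of the following:
\begin{align}
&\forall_x\ \forall^\I_y\ \forall^\I_z\quad (x,y,z)\notin A,\label{m1}\\
&\forall^\I_x\ \forall_y\ \forall^\I_z\quad (x,y,z)\notin A,\label{m2}\\
&\forall^\I_x\ \forall^\I_y\ \forall_z\quad (x,y,z)\notin A.\label{m3}
\end{align}
\end{definition}

\begin{proposition}
\label{Mrank}
If $\I$ is a Borel ideal on $\omega$, then $\M(\I)$ is a Borel ideal and $\rk(\M(\I))\geq\rk(\I)$.
\end{proposition}

\begin{proof}
Each of the three conditions defines an ideal. These ideals are Borel, because $\forall^\I$ preserves Borelness: for Borel families $\mathcal{B}_x$, the family $\{A:\forall^\I_x\ A\in\mathcal{B}_x\}$ is the preimage of $\I$ under the Borel map $A\mapsto\{x:A\notin\mathcal{B}_x\}$.

For $B\subseteq\omega$ let $\Psi(B)$ be the set of triples having at least two coordinates in $B$. The map $\Psi$ is continuous and commutes with complementation. It sends $\I$ into $\M(\I)$, since a triple with two coordinates outside $B$ is not in $\Psi(B)$. Hence, if $\cS$ separates $\M(\I)$ from $\M(\I)^\star$, then $\Psi^{-1}[\cS]$ separates $\I$ from $\I^\star$.
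\end{proof}

\begin{lemma}
\label{Mnocopy}
$\Fin^3\not\leq_K\M(\I)$ for every ideal $\I$ on $\omega$.
\end{lemma}

\begin{proof}
Otherwise some $f=(f_0,f_1):\omega^3\to\omega^2$ satisfies \eqref{star} with $\J=\M(\I)$. Let $T$ be the set of pairs $(x,y)$ for which $\{f(x,y,z):z\in\omega\}$ is infinite. Choose recursively one point $(x,y,z)$ for each $(x,y)\in T$, so that $f$ is one-to-one on the set of chosen points. By \eqref{star} and \eqref{m3},
$$\forall^\I_x\ \forall^\I_y\quad (x,y)\notin T.$$
Also by \eqref{star}, for each $n$ the set $\{w:f_0(w)\leq n\}$ is in $\M(\I)$. Using \eqref{m1} for this set at $x=n$, we get
$$\forall_x\ \forall^\I_y\ \forall^\I_z\quad f_0(x,y,z)>x.$$
So there are $X\in\I^\star$ and numbers $y_x$, for $x\in X$, such that $(x,y_x)\notin T$ and $\forall^\I_z\ f_0(x,y_x,z)>x$. The set
$$W=\{(x,y_x,z):\ x\in X\text{ and }f_0(x,y_x,z)>x\}$$
then violates \eqref{m2}. However, only the numbers $x<n$ contribute to $f[W]\cap(\{n\}\times\omega)$, and each contributes finitely many values, as $(x,y_x)\notin T$. Thus $f[W]\in\Fin^2$, which contradicts \eqref{star}.
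\end{proof}

\begin{theorem}
For every $\alpha<\omega_1$, some Borel ideal has rank $>\alpha$ and contains no isomorphic copy of $\Fin^3$.
\end{theorem}

\begin{proof}
Transfer $\Fin_{\alpha+1}$, which is a Borel ideal of rank $\alpha+1$ by \cite[Section 6]{Debs}, to $\omega$ by a bijection. Then apply Proposition \ref{Mrank} and Lemma \ref{Mnocopy}.
\end{proof}

Since $\leq_K$ is transitive, these ideals refute Conjecture \ref{conj} for every $\alpha$ with $\Fin^3\leq_K\Fin_\alpha$. This includes all finite $\alpha\geq3$, as the projection onto the first three coordinates shows.

\end{document}
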